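\documentclass[reqno]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\R^n}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Convergence of a phase field model for connected surfaces]{A short convergence proof for a phase field model of connected surfaces with Willmore energy}
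\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dondl, Mugnai and R\"oger approximated the Willmore energy of confined, connected surfaces of given area by a phase field functional in which a second field detects components. We give a short proof of their Gamma-convergence theorem. The upper bound follows from one Poincar\'e inequality. The connectedness of limits follows from an integral form of Modica's gradient estimate, which we prove by testing the equation twice. It replaces the blow-up estimates for the discrepancy and the iteration over scales on which earlier arguments rely.
\end{abstract}

\maketitle

\section{Introduction}

A biological membrane is often modelled as a surface that minimizes a bending energy, the simplest choice being the Willmore functional
\begin{equation}\label{eq:W}
  \W(\Sigma)\,=\,\int_\Sigma |H|^2\dd\Ha^{n-1}.
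\end{equation}
The inner membrane of a mitochondrion, for instance, has a given area, must fit inside the outer membrane, and is connected, although its genus may be large. One is thus led to the following problem.
\begin{quote}
\emph{Among the closed connected surfaces of area $S$ in a container $\Omega$, find those with least Willmore energy.}
\end{quote}

Phase fields handle the container and the area easily. For the bending energy, recovery sequences go back to Bellettini and Paolini \cite{BP}, and the lower bound is due to R\"oger and Sch\"atzle \cite{RS} and, in the plane, independently to Nagase and Tonegawa \cite{NT}. Connectedness is harder to encode. Dondl, Mugnai and R\"oger \cite{DMR} penalized its failure through an inner minimization over a second phase field, and proved matching upper and lower bounds. A different penalty, built from geodesic distances, was later studied by Dondl, Lemenant and Wojtowytsch \cite{DLW}.

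The main obstacle in \cite{DMR} is to show that no thin piece of diffuse interface can join two components of the limit. The proof there uses the estimates of \cite{RS} for the discrepancy between the two parts of the diffuse area, an approximate monotonicity formula, and a selection of good points. The shortest alternative that we know is due to Dondl and Wojtowytsch \cite{DW}. They show that, away from the limit surface, level sets accumulate at only finitely many points. Their proof also starts from the discrepancy estimate \cite[Lemma 3.1]{RS}, which it applies at every scale before closing with Gr\"onwall's inequality. That estimate belongs to a line of blow-up arguments, see also \cite{Ch}, which rest on Modica's pointwise bound $|\nabla u|\le\sqrt{2W(u)}$ for bounded entire solutions of $\Delta u=W'(u)$ \cite{Mo85}.

Here we prove the theorems of \cite{DMR} without these tools. The key is that the amount by which Modica's bound fails is controlled in $L^2$ by $\Delta u-W'(u)$ (Lemma \ref{lem:modica}). We have not seen this inequality elsewhere. Given it, a single test vector field of the kind used by Simon \cite{Si} yields the required density bound. For the upper bound we keep the idea from \cite{DMR} of a Poincar\'e inequality on the transition layer, but apply it in $L^2$ to the second field itself. This removes the auxiliary $BV$ problem and the comparison with it.

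As in \cite{DMR}, the integrality of the limit varifold and the lower semicontinuity of the Willmore term are quoted from \cite{RS}; see Theorem \ref{thm:RS}. Neither the upper bound nor the proof of connectedness uses that theorem, or any other result from \cite{DMR,DW,RS}.

\section{The sharp interface problem}

Throughout, $n\in\{2,3\}$, $S>0$, and $\Omega\subset\Rn$ is open and bounded with smooth boundary. Let $\Ms$ consist of the closed, connected, embedded $C^2$ hypersurfaces $\Sigma\subset\Omega$ with $\Ha^{n-1}(\Sigma)=S$. In \eqref{eq:W}, $|H|$ is the modulus of the sum of the principal curvatures. We identify an integral $(n-1)$-varifold with its mass measure $\mu$, and put $\W(\mu):=\int|\vec H|^2\dd\mu$ if it has weak mean curvature $\vec H\in L^2(\mu)$.

Following \cite{DMR}, let $\Ms_1$ be the class of pairs $(E,\mu)$, with $E\subset\overline\Omega$ and $\mu$ such a varifold, for which there are $\Sigma_k\in\Ms$ with inner regions $E_k$ and
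\begin{equation}\label{eq:M1}
  \chi_{E_k}\to\chi_E\ \text{ in }L^1(\Rn),\qquad
  \Ha^{n-1}\lfloor\Sigma_k\to\mu\ \text{ as varifolds},\qquad
  \W(\Sigma_k)\to\W(\mu).
\end{equation}
We may take the $\Sigma_k$ smooth: approximate each of them in $C^2$ by a smooth surface, and restore the area by a dilation close to the identity. We may also assume $\overline{E_k}\subset\Omega$. Indeed, $\Rn\setminus\Omega$ has finitely many components, each has positive volume, and each lies either in $E_k$ or outside $\overline{E_k}$. Since $|E_k\setminus\overline\Omega|\to0$, the first case does not occur for large $k$.

\section{The diffuse model and the main results}

By a \emph{phase field} we mean a function $u\in W^{2,2}_{\mathrm{loc}}(\Rn)$, smooth or not, with $u=-1$ outside $\Omega$. We always take its continuous representative. Let $W(t)=\frac14(1-t^2)^2$ and $c_0=\int_{-1}^1\sqrt{2W}$. For $0<\eps\le1$ set
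\[
  e:=\frac\eps2|\nabla u|^2+\frac1\eps W(u),\qquad
  v:=-\eps\Delta u+\frac1\eps W'(u),\qquad
  \mu_\eps:=\frac{e}{c_0}\dd x .
\]
The diffuse area and the diffuse Willmore energy are
\[
  \S_\eps(u):=\mu_\eps(\Rn),\qquad \W_\eps(u):=\frac1{c_0\eps}\int v^2\dd x .
\]
Integrals without a domain extend over $\Rn$.

Fix $\lambda,\lb\in(0,1)$ such that
\[
  a:=1-\lambda\;<\;b:=\lb^{-1}(1-\lambda)\;<\;1 .
\]
Let $\Wt\in C_c^\infty(\R)$ equal $1$ on $[-a,a]$, vanish outside $(-b,b)$, and be monotone on the two remaining intervals. We assume that the weight $\Wt(\lb\,\cdot)$ vanishes in the pure phases,
\begin{equation}\label{eq:wells}
  \Wt(\pm\lb)=0,
\end{equation}
which is automatic if $\lb^2\ge1-\lambda$. This condition is not listed in \cite{DMR}, but it is used in the proof of Lemma 9 there, and the lower bound is false without it (Remark \ref{rem:wells}). Our references to \cite{DMR} follow the arXiv version.

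Put $m_\eps:=\eps^{-1}\Wt(u)\dd x$, a measure concentrated on $\Omega$. For $\phi\in W^{1,2}(\Omega)$ define
\[
  \A_{u,\eps}(\phi):=\Big|\int_\Omega\phi\dd m_\eps\Big|
  +\int_\Omega\Big(\frac{9\Wt(\lb u)}{\eps^{3/2}}+\eps\Big)W(\phi)\dd x
  +\int_\Omega\Big(\frac{8\Wt(\lb u)}{\eps^{3/2}}+\eps\Big)|\nabla\phi|^2\dd x ,
\]
and let
\[
  D_\eps(u):=m_\eps(\Omega)-\inf_{\phi\in W^{1,2}(\Omega)}\A_{u,\eps}(\phi).
\]
The choice $\phi\equiv1$ shows that $D_\eps(u)\ge0$. With a fixed $\sigma\in(0,1)$, the energy of \cite{DMR} is
\[
  \E_\eps(u):=\W_\eps(u)+\frac{(\S_\eps(u)-S)^2}{\eps^{1-\sigma}}+\frac{D_\eps(u)^2}{\eps^{(1-\sigma)/2}} .
\]
For a sequence $(u_\eps)$, the symbols $e,v,\mu_\eps,m_\eps$ refer to $u_\eps$. Convergence $u_\eps\to u$ in $L^1(\Rn)$ means $\|u_\eps-u\|_{L^1(\Rn)}\to0$. The next two statements are Theorems 3 and 4 of \cite{DMR}.

\begin{theorem}[Upper bound]\label{thm:upper}
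For every $(E,\mu)\in\Ms_1$ there are smooth phase fields $u_\eps$ such that, as $\eps\to0$,
\[
  u_\eps\to2\chi_E-1\ \text{ in }L^1(\Rn),\qquad
  \mu_\eps\to\mu\ \text{ as Radon measures},\qquad
  \E_\eps(u_\eps)\to\W(\mu).
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $u_\eps$ be phase fields with $\liminf_{\eps\to0}\E_\eps(u_\eps)<\infty$. Suppose that $u_\eps\to u$ in $L^1(\Rn)$ and $\mu_\eps\to\mu$ as Radon measures. Then:
\begin{enumerate}
\item[(i)] $u=2\chi_E-1$ for a set $E\subset\overline\Omega$ of finite perimeter, $\mu\ge|\nabla\chi_E|$, and $\mu(\Rn)=S$.
\item[(ii)] $\mu$ is an integral $(n-1)$-varifold with weak mean curvature in $L^2(\mu)$, and
\[
  \W(\mu)\le\liminf_{\eps\to0}\E_\eps(u_\eps).
\]
\item[(iii)] $\mu$ is connected: if $\Omega_1,\Omega_2\subset\Rn$ are open with disjoint closures and $\mu(\Rn\setminus(\Omega_1\cup\Omega_2))=0$, then $\mu(\Omega_1)=0$ or $\mu(\Omega_2)=0$.
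\end{enumerate}
\end{theorem}

In \cite{DMR} the parameter $\lambda$ has to be small, whereas here any $\lambda\in(0,1)$ is allowed. The inequality in (i) is printed there as $\mu\ge|\nabla u|$. A factor $\frac12$ is missing from that form, since $\mu=|\nabla\chi_E|=\frac12|\nabla u|$ for the recovery sequence of a smooth surface.

For (ii) we need the following result, obtained by applying \cite{RS} in a ball containing $\overline\Omega$.

\begin{theorem}[R\"oger and Sch\"atzle {\cite[Theorems 4.1 and 5.1]{RS}}]\label{thm:RS}
Let $u_\eps$, $\eps\to0$, be phase fields such that $\S_\eps(u_\eps)+\W_\eps(u_\eps)$ is bounded and $\mu_\eps\to\mu$. Then $\mu$ is an integral $(n-1)$-varifold in $\Rn$ with weak mean curvature in $L^2(\mu)$, and $\W(\mu)\le\liminf_{\eps\to0}\W_\eps(u_\eps)$.
\end{theorem}

\section{The recovery sequence}

Weak convergence of bounded sequences of measures on $\overline\Omega$ is metrizable. By \eqref{eq:M1} and a diagonal argument, it therefore suffices to prove Theorem \ref{thm:upper} when $\Sigma\in\Ms$ is smooth, $E$ is its inner region, $\overline E\subset\Omega$, and $\mu=\Ha^{n-1}\lfloor\Sigma$. Constants in this section may depend on $\Sigma$, but not on $\eps$ or $\phi$.

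We use the usual construction \cite{BP}. Let $d$ be the signed distance from $\Sigma$, positive in $E$. Choose $\delta>0$ so small that $(z,t)\mapsto z+t\nabla d(z)$ is a diffeomorphism of $\Sigma\times[-\delta,\delta]$ onto $\{|d|\le\delta\}\subset\Omega$. Its Jacobian is $1+O(|t|)$. The profile $q(t)=\tanh(t/\sqrt2)$ satisfies
\[
  q''=W'(q),\qquad (q')^2=2W(q),\qquad \int_\R(q')^2=c_0 .
\]
Take $\zeta\in C_c^\infty((-\delta,\delta);[0,1])$ with $\zeta=1$ on $[-\delta/2,\delta/2]$, and set
\[
  u_\eps:=\zeta(d)\,q(d/\eps)+(1-\zeta(d))\sgn d .
\]
These are smooth phase fields, and $u_\eps\to2\chi_E-1$ in $L^1(\Rn)$. Both $e$ and $v$ vanish on $\{|d|\ge\delta\}$. On $\{|d|<\delta\}$ we have, up to errors that are exponentially small in $1/\eps$,
\[
  e=\frac1\eps q'(d/\eps)^2,\qquad \frac{v^2}\eps=\frac1\eps q'(d/\eps)^2(\Delta d)^2 .
\]
Since $|\Delta d|=|H|$ on $\Sigma$, integration in the coordinates $(z,t)$ gives
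\[
  \mu_\eps\to\Ha^{n-1}\lfloor\Sigma,\qquad \S_\eps(u_\eps)=S+O(\eps),\qquad \W_\eps(u_\eps)\to\W(\Sigma).
\]
So the second term of $\E_\eps(u_\eps)$ is $O(\eps^{1+\sigma})$. By the next proposition the third term is $O(\eps^{(1+\sigma)/2})$, which completes the proof of Theorem \ref{thm:upper}.

\begin{prop}\label{prop:defect}
For small $\eps$ we have $D_\eps(u_\eps)\le C\eps^{1/2}$.
\end{prop}

\begin{proof}
Let $\ell:=q^{-1}(b)$ and $U_\eps:=\{|d|<\ell\eps\}$. For small $\eps$ we have $U_\eps=\{|u_\eps|<b\}$, and hence
\begin{equation}\label{eq:sandwich}
  \Wt(u_\eps)\le\chi_{U_\eps}\le\Wt(\lb u_\eps),\qquad |U_\eps|\le C\eps .
\end{equation}
The map $(z,t)\mapsto z+\eps t\nabla d(z)$ sends the fixed connected manifold $\Sigma\times(-\ell,\ell)$ onto $U_\eps$. Its differential is bounded uniformly in $\eps$, and its Jacobian lies between $\eps/2$ and $2\eps$. The Poincar\'e inequality on that manifold thus gives, for each $\phi\in W^{1,2}(\Omega)$, a number $\bar\phi$ with
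\begin{equation}\label{eq:poincare}
  \int_{U_\eps}(\phi-\bar\phi)^2\dd x\,\le\, C_P\int_{U_\eps}|\nabla\phi|^2\dd x\,\le\, C_P\int_\Omega\Wt(\lb u_\eps)|\nabla\phi|^2\dd x ,
\end{equation}
where $C_P$ is independent of $\eps$ and $\phi$. As $\A_{u_\eps,\eps}$ is even, we may assume $\bar\phi\ge0$. Then $|\phi|-\phi\le2|\phi-\bar\phi|$, and also $1-|\phi|\le2\sqrt{W(\phi)}$. Adding these and using Young's inequality,
\[
  1-\phi\,\le\,\eps^{-1/2}\Big(W(\phi)+\frac{(\phi-\bar\phi)^2}{C_P}\Big)+(1+C_P)\eps^{1/2}.
\]
We integrate with respect to $m_\eps$. By \eqref{eq:sandwich} and \eqref{eq:poincare},
\[
  m_\eps(\Omega)\le\int_\Omega\phi\dd m_\eps+\eps^{-3/2}\int_\Omega\Wt(\lb u_\eps)\big(W(\phi)+|\nabla\phi|^2\big)\dd x+C\eps^{1/2}
  \le\A_{u_\eps,\eps}(\phi)+C\eps^{1/2}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:wells}
The same proof shows that \eqref{eq:wells} is necessary. Suppose that $\Wt(\lb)>0$. Let $E$ be a spherical shell with $\overline E\subset\Omega$, let $S$ be the area of $\Sigma=\partial E$, and define $u_\eps$ as above. Then $\Wt(\lb u_\eps)\ge\Wt(\lb)$ on the connected shell $\{d>-\ell\eps\}$. The Poincar\'e and trace inequalities on this shell bound the left side of \eqref{eq:poincare} by a multiple of its right side. Hence $\E_\eps(u_\eps)$ stays bounded although $\Sigma$ is disconnected. If $\Wt(-\lb)>0$, take for $E$ two separated balls compactly contained in a ball $B\subset\Omega$, and argue on $B\cap\{d<\ell\eps\}$.
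\end{remark}

\section{The lim\,inf inequality and connectedness}

We measure the failure of Modica's bound by
\[
  w:=\big(\eps|\nabla u|-s(u)\big)_+,\qquad\text{where } s(t):=\tfrac1{\sqrt2}(1-t^2)_+\le\sqrt{2W(t)} .
\]

\begin{lemma}\label{lem:modica}
Every phase field satisfies
\begin{equation}\label{eq:modica}
  \int w^2\dd x+\int_{\{|u|>1\}}W'(u)^2\dd x\,\le\,3\eps^2\int v^2\dd x .
\end{equation}
\end{lemma}

\begin{proof}
We only use that $u+1\in W^{2,2}(\Rn)$ has compact support. Passing to $u(\eps\,\cdot)$, we may assume $\eps=1$. Mollifications of $u$ converge in $W^{2,2}$ and uniformly, so we may also assume that $u$ is smooth.

First test $v=-\Delta u+W'(u)$ with the Lipschitz function $W'(u)\chi_{\{|u|>1\}}$, as in \cite[Proposition 3.5]{RS}. Since $W''(t)=3t^2-1\ge2t^2$ for $|t|\ge1$, Young's inequality gives
\begin{equation}\label{eq:outside}
  \int_{\{|u|>1\}}\big(4u^2|\nabla u|^2+W'(u)^2\big)\le\int v^2 .
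\end{equation}

Next write $p:=|\nabla u|$ and $\nu:=\nabla u/p$, and let $X:=w\nu$, with $X:=0$ where $p=0$. The map $(\xi,\tau)\mapsto(|\xi|-\tau)_+\,\xi/|\xi|$ is Lipschitz on $\Rn\times[0,\infty)$. Hence $X$ and $w$ are Lipschitz with compact support, and their derivatives vanish a.e.\ on $\{w=0\}$. We test the equation with $\sqrt2\,uw-\Div X$. Integration by parts gives $\int\Delta u\,\Div X=\int\nabla^2u:\nabla X$, and therefore
\begin{equation}\label{eq:test}
  \int v\,\big(\sqrt2\,uw-\Div X\big)=\int\Big(\nabla^2u:\nabla X+\sqrt2\,u\nabla u\cdot\nabla w+wQ\Big),
\end{equation}
where
\[
  Q:=\sqrt2\,p^2+W''(u)\,p+\sqrt2\,uW'(u)=\Big(p-\frac{1-u^2}{\sqrt2}\Big)\big(\sqrt2\,p+2u^2\big).
\]
On the open set $\{w>0\}$ we have $p=w+s(u)$. There the first factor of $Q$ is at least $w$ and the second is at least $1+u^2$. Thus $wQ\ge(1+u^2)w^2$.

On the same set, $\nabla p=\nabla w-\sqrt2\,\chi_{\{|u|\le1\}}u\nabla u$ a.e. We differentiate $\nabla u=p\nu$ and $X=w\nu$ and use $\nu\cdot\partial_i\nu=0$, as in the Hessian decomposition of Sternberg and Zumbrun \cite{SZ}. This gives $|\nabla X|^2=|\nabla w|^2+w^2|\nabla\nu|^2$ and, because $p\ge w$,
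\[
  \nabla^2u:\nabla X=\nabla p\cdot\nabla w+pw|\nabla\nu|^2\,\ge\,|\nabla X|^2-\sqrt2\,\chi_{\{|u|\le1\}}\,u\nabla u\cdot\nabla w .
\]
So the mixed terms in \eqref{eq:test} cancel on $\{|u|\le1\}$, and we are left with
\[
  \int\big(|\nabla X|^2+(1+u^2)w^2\big)\le\int|v|\big(\sqrt2\,|u|w+\sqrt3\,|\nabla X|\big)+\sqrt2\int_{\{|u|>1\}}|u|\,|\nabla u|\,|\nabla X| .
\]
The three products on the right are at most $u^2w^2+\frac12v^2$, $\frac12|\nabla X|^2+\frac32v^2$ and $\frac12|\nabla X|^2+u^2|\nabla u|^2$, respectively. Hence
\[
  \int w^2\le2\int v^2+\int_{\{|u|>1\}}u^2|\nabla u|^2 .
\]
Adding \eqref{eq:outside} proves the claim.
\end{proof}

In particular,
\begin{equation}\label{eq:beta}
  \beta_\eps:=\Big(\frac{v^2}{\eps}+\frac{w^2}{\eps^3}\Big)\dd x\qquad\text{satisfies}\qquad\beta_\eps(\Rn)\le4c_0\W_\eps(u).
\end{equation}
We now show that each point of the transition layer carries a fixed amount of $\beta_\eps$ or of area. Statements of this type appear in \cite[Lemma 9]{DMR} and \cite{DW}. The first step below follows those papers and \cite{RS}. The second applies Simon's completion of the square \cite{Si} to the usual stress tensor, see for example \cite{HT}.

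\begin{lemma}\label{lem:density}
For each $\Lambda>0$ there is $\theta=\theta(\Lambda,b)>0$ with the following property. If $u$ is a phase field with $\W_\eps(u)\le\Lambda$, and if $|u(y)|\le b$ and $2\eps\le r\le1$, then
\[
  \beta_\eps(B_r(y))+r^{1-n}\mu_\eps(B_r(y))\ge\theta .
\]
\end{lemma}

\begin{proof}
We translate $y$ to the origin.

\emph{Step 1.} Let $U(z):=u(\eps z)$ and $V(z):=\eps v(\eps z)$, so that $\Delta U=W'(U)-V$. We have $\int V^2\le c_0\Lambda\eps^{3-n}\le c_0\Lambda$, and \eqref{eq:modica} gives $\int_{\{|U|>1\}}W'(U)^2\le3c_0\Lambda$. Moreover $|W'|\le1$ on $[-1,1]$ and $|U|\le2+|W'(U)|$. So $U$ and $\Delta U$ are bounded in $L^2(B_2)$ in terms of $\Lambda$. By the interior $L^2$ estimate for the Laplacian, $U$ is bounded in $W^{2,2}(B_1)\subset C^{0,1/2}(B_1)$. Consequently $|U|\le(1+b)/2$ on a ball about $0$ whose radius depends only on $\Lambda$ and $b$, and
\begin{equation}\label{eq:small}
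  \eps^{1-n}\int_{B_\eps}e\dd x\,\ge\,\int_{B_1}W(U)\dd z\,\ge\,\theta_1(\Lambda,b)>0 .
\end{equation}

\emph{Step 2.} The tensor $T:=e\,\mathrm{Id}-\eps\nabla u\otimes\nabla u$ belongs to $W^{1,1}$, has operator norm at most $e$, and satisfies $\Div T=v\nabla u$. Put $\rho:=(|x|^2+\eps^2)^{1/2}$ and $Y:=\rho^{1-n}x$. Using $|x|^2=\rho^2-\eps^2$, we compute
\[
  \Div(TY)=(n-1)\frac{\eps^2e+\eps(x\cdot\nabla u)^2}{\rho^{n+1}}
  +\frac{v\,x\cdot\nabla u}{\rho^{n-1}}-\frac{\eps|\nabla u|^2-e}{\rho^{n-1}} .
\]
The last numerator is the discrepancy, and
\[
  \eps|\nabla u|^2-e\,\le\,\frac1{2\eps}\big(\eps^2|\nabla u|^2-s(u)^2\big)\,\le\, w|\nabla u| .
\]
By Young's inequality and $\eps|\nabla u|^2\le2e$,
\[
  \frac{|v\,x\cdot\nabla u|}{\rho^{n-1}}\le\frac{\eps(x\cdot\nabla u)^2}{\rho^{n+1}}+\rho^{3-n}\frac{v^2}{\eps},
  \qquad
  \frac{w|\nabla u|}{\rho^{n-1}}\le\frac{\eps^2e}{2\rho^{n+1}}+\rho^{3-n}\frac{w^2}{\eps^3}.
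\]
Since $\rho^{3-n}\le2$ on $B_r$, it follows that
\[
  \frac{\eps^2e}{2\rho^{n+1}}\,\le\,\Div(TY)+2\Big(\frac{v^2}\eps+\frac{w^2}{\eps^3}\Big)\qquad\text{a.e.\ in }B_r .
\]
Multiply by $\eta:=\min\{1,(2-2|x|/r)_+\}$ and integrate by parts. On $B_\eps$ we have $\eta=1$ and $\rho^2\le2\eps^2$, while $|Y||\nabla\eta|\le4r^{1-n}$ everywhere. We obtain
\[
  \frac18\,\eps^{1-n}\int_{B_\eps}e\dd x\,\le\,4r^{1-n}\int_{B_r}e\dd x+2\beta_\eps(B_r).
\]
Together with \eqref{eq:small} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Pass to a subsequence along which $\E_\eps(u_\eps)$ is bounded and tends to its lower limit. Then
\begin{equation}\label{eq:penalties}
  \S_\eps(u_\eps)\to S,\qquad D_\eps(u_\eps)\to0,\qquad \S_\eps(u_\eps)+\W_\eps(u_\eps)\le\Lambda
\end{equation}
for some $\Lambda$. Theorem \ref{thm:RS} gives (ii).

Part (i) is the classical argument of \cite{Mo87}. All $\mu_\eps$ are supported in $\overline\Omega$, so $\mu(\Rn)=S$. From $\int W(u_\eps)\to0$ we get $u=2\chi_E-1$ with $E\subset\overline\Omega$. Let $G$ be the Lipschitz function with $G(-1)=0$ and $G'=s/c_0$. Then $G(u_\eps)\to\chi_E$ in $L^1$ and $|\nabla G(u_\eps)|\le e/c_0$, whence $|\nabla\chi_E|\le\mu$.

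Suppose that (iii) fails. Then $\spt\mu$ is the union of the disjoint compact sets $K_i:=\spt\mu\cap\overline{\Omega_i}$, $i=1,2$, and both have positive measure. Let $h:=\dist(\cdot,K_1)$. Take $\theta$ from Lemma \ref{lem:density} and an integer $N>4c_0\Lambda/\theta$. For a small $r\in(0,1]$, the interval $(0,\dist(K_1,K_2))$ contains $N$ disjoint closed intervals of length $6r$. Their preimages under $h$ are disjoint compact sets that do not meet $\spt\mu$. By \eqref{eq:beta}, along a further subsequence one fixed preimage has $\beta_\eps$-measure at most $4c_0\Lambda/N$. Let $t$ be the midpoint of the corresponding interval, and put $Z_j:=\{|h-t|\le jr\}$ for $j=1,2,3$. Then
\[
  \beta_\eps(Z_3)\le4c_0\Lambda/N<\theta,\qquad \mu_\eps(Z_3)\to0 .
\]
As $B_r(y)\subset Z_3$ for $y\in Z_2$, Lemma \ref{lem:density} shows that $|u_\eps|>b$ on all of $Z_2$ for small $\eps$. Hence $m_\eps(Z_2)=0$. Proposition \ref{prop:mass} below, applied with a Lipschitz function $\chi_{Z_1}\le\eta\le\chi_{Z_2}$, now yields
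\begin{equation}\label{eq:layer}
  \int_{Z_1}W(u_\eps)\dd x\le c_0\,\eps\,\mu_\eps(Z_1)\le C\eps^2 .
\end{equation}

We test $\A_{u_\eps,\eps}$ with
\[
  \phi:=\max\{-1,\min\{1,(h-t)/r\}\},
\]
which equals $-1$ on $K_1$ and $1$ on $K_2$. The function $W(\phi)+|\nabla\phi|^2$ is bounded and vanishes outside $Z_1$. By \eqref{eq:wells}, the smooth, bounded, nonnegative function $\Wt(\lb\,\cdot)$ vanishes together with its derivative at $\pm1$, so it is at most $CW$. By \eqref{eq:layer}, the last two terms of $\A_{u_\eps,\eps}(\phi)$ are therefore at most $C\eps^{1/2}$. Thus
\[
  D_\eps(u_\eps)\,\ge\, m_\eps(\Omega)-\Big|\int\phi\dd m_\eps\Big|-C\eps^{1/2}\,=\,\min_\pm\int(1\pm\phi)\dd m_\eps-C\eps^{1/2}.
\]
Using Proposition \ref{prop:mass} once more, with $\eta=1\pm\phi$, we conclude that
\[
  \liminf_{\eps\to0}D_\eps(u_\eps)\,\ge\,\frac1{C_a}\min_\pm\int(1\pm\phi)\dd\mu\,=\,\frac2{C_a}\min\{\mu(K_1),\mu(K_2)\}>0 .
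\]
This contradicts \eqref{eq:penalties}.
\end{proof}

It remains to prove that $m_\eps$ controls the diffuse area. We use a variant of the test function in \cite[Proposition 3.4]{RS} and \cite[Proposition 10]{DMR}. Thanks to Lemma \ref{lem:modica}, we need neither a small $\lambda$ nor the vanishing of the discrepancy.

\begin{prop}\label{prop:mass}
Let $u$ be a phase field with $\S_\eps(u)+\W_\eps(u)\le\Lambda$, and let $\eta\ge0$ be bounded and Lipschitz on $\Rn$. Then
\[
  \int\eta\dd\mu_\eps\,\le\, C_a\int\eta\dd m_\eps+C\eps ,
\]
where $C_a>0$ depends only on $a$, and $C$ depends only on $a$, $\Lambda$ and $\eta$.
\end{prop}

\begin{proof}
Let $g(t):=t-\sgn t$ for $|t|\ge a$, extended linearly to $[-a,a]$. Then $g^2\le(1-|t|)^2\le4W$ on $\R$. For $|t|>a$ we have $g'=1$ and $gW'=\frac{4|t|}{1+|t|}W\ge2aW$. On $\{|u|\le a\}$ we have $\Wt(u)=1$ and $\eps|\nabla u|\le1+w$. Considering the two regions separately, we find that almost everywhere
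\[
  2a\,e\,\le\,\eps g'(u)|\nabla u|^2+\frac1\eps g(u)W'(u)+\frac{C'_a}{\eps}\big(\Wt(u)+w^2\big),
\]
with $C_a'$ depending only on $a$. Multiply by $\eta$ and integrate. By \eqref{eq:modica}, the term with $w^2$ contributes at most $C\eps^2$. For the first two terms we test the definition of $v$ with the compactly supported function $\eta g(u)$:
\[
  \int\eta\Big(\eps g'(u)|\nabla u|^2+\frac1\eps g(u)W'(u)\Big)\dd x=\int g(u)\big(\eta v-\eps\nabla u\cdot\nabla\eta\big)\dd x .
\]
The energy bound shows that $g(u)$, $v$ and $\eps\nabla u$ all have $L^2$ norm at most $C\eps^{1/2}$. So the right side is at most $C\eps$, and the claim follows.
\end{proof}

\end{document}
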